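\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\newcommand{\tp}{^\intercal}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Existence and Convergence of Partial Least Squares}
\centerline{\large\bf Estimates in Path Models}

\begin{quotation}
\noindent{\it Abstract:}
Partial least squares (PLS) path modeling is widely used to relate constructs measured by blocks of indicators. Its estimates are defined by an iteration whose convergence for more than two blocks has been a long-standing question. We settle this question for Wold's original specification, Mode A with the centroid scheme. If the correlations have coherent signs and every tetrad ratio is at most 9, the estimating equations have a unique positive solution, and both standard procedures converge to it geometrically from any positive start. The constant 9 is best possible. Without the sign condition, the estimate need not exist. For every connected path diagram with at least three blocks, except the three-block chain, the equations have no solution on an open set of correlation matrices. For the chain a solution exists, but the iteration can fail from almost every start. We also prove non-existence for the other two schemes in Mode A and for path weighting in Mode B.
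\end{quotation}

\section{Introduction}

Studies in the social and health sciences often measure several constructs, each through a block of indicators, and ask how the constructs are related. Consider $J$ blocks of standardized indicators ${\bf x}_j\in\mathbb R^{p_j}$ with joint correlation matrix $\Sigma=(S_{jk})_{j,k\le J}$. A path diagram is a directed acyclic graph on the blocks. We assume that its underlying undirected graph $G$ is connected, and write $j\sim k$ for adjacent blocks. Partial least squares (PLS) path modeling (Wold, 1982, 1985; Lohm\"oller, 1989) represents construct $j$ by a score $\bar w_j\tp{\bf x}_j$, where $\bar w_j=w_j/(w_j\tp S_{jj}w_j)^{1/2}$. The weight vectors $w_j\ne0$ are required to satisfy
\begin{equation}\label{eq:pls}
\lambda_jw_j=N_j\sum_{k\sim j}e_{jk}S_{jk}\bar w_k,\qquad \lambda_j\neq0,\qquad j=1,\ldots,J.
\end{equation}
Here $N_j=I$ in Mode A and $N_j=S_{jj}^{-1}$ in Mode B. The inner weights $e_{jk}$ are computed from the correlations of the scores by the centroid, factorial or path weighting scheme. Mode A is the usual choice for reflective indicators, and the centroid scheme is the one Wold proposed. Loadings and path coefficients are all computed from the scores; see Tenenhaus et al.\ (2005) for a review.

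Equation \eqref{eq:pls} is solved by fixed-point iteration. For two blocks this is the power method, and its convergence is classical (Lyttkens, Areskoug and Wold, 1975). For more blocks, the positive results are of two kinds. First, in Mode B with the centroid or factorial scheme, Wold's procedure monotonically increases a bounded criterion (Hanafi, 2007; see also Hanafi, Dolce and El Hadri, 2021). Second, if the data follow a factor model with one factor per block, Mode A converges with probability tending to one (Dijkstra, 1981; Dijkstra and Henseler, 2015). Neither result says what Mode A does on a given data set.

There is also negative evidence. Kr\"amer (2006) showed that the Mode A equations are not the stationary equations of a twice differentiable criterion. Henseler (2010) reported six cases of non-convergence in Mode A, all with the factorial or path weighting scheme. Hanafi et al.\ (2022) documented further failures of Lohm\"oller's procedure and proposed a different iteration. Other authors have replaced \eqref{eq:pls} by equations that do come from a criterion (Tenenhaus and Tenenhaus, 2011; Hwang, Takane and Tenenhaus, 2015). However, a failed run does not show whether another start, or a better solver, would have found the estimate. To our knowledge, it has remained unknown whether \eqref{eq:pls} always has a solution, and whether Wold's procedure converges in Mode A with the centroid scheme.

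We answer both questions in the negative, and we determine how far the data can depart from a factor model before the guarantee of convergence is lost. The departure is measured by the largest tetrad ratio $\Theta$, which equals 1 under the factor model. For the centroid scheme, we prove uniqueness and geometric convergence when $\Theta\le9$, and show that no larger constant will do. This part rests on Birkhoff's (1957) contraction theorem. Its use for blockwise normalized maps is familiar in nonlinear Perron--Frobenius theory (Lemmens and Nussbaum, 2012; Gautier, Tudisco and Hein, 2019), and we do not claim the technique as new. We then characterize the diagrams for which a solution can fail to exist on an open set of correlation matrices. Finally, we show that such a failure occurs for each of the four combinations of mode and scheme not covered by Hanafi (2007).

We write $\one$ for a vector of ones, and apply logarithms, absolute values and positivity entrywise. For a vector $\xi$, let $\osc\xi=\max_a\xi_a-\min_a\xi_a$. Hilbert's projective distance between positive vectors is $d(x,y)=\osc(\log x-\log y)$. For $w=(w_1,\ldots,w_J)$ we put $D(w,w')=\max_jd(w_j,w_j')$, which is a metric once weights differing by positive factors are identified. Open sets are taken within the positive definite correlation matrices.

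\section{Population-level PLS for Path Models}

Let $r_{jk}=\bar w_j\tp S_{jk}\bar w_k$ be the correlation of two scores. The \emph{centroid} scheme sets $e_{jk}=\mathrm{sign}(r_{jk})$, with either value $\pm1$ allowed when $r_{jk}=0$. The \emph{factorial} scheme sets $e_{jk}=r_{jk}$. The \emph{path weighting} scheme sets $e_{jk}=r_{jk}$ if $k$ is a successor of $j$. If $k$ is a predecessor, it takes the coefficient of score $k$ in the regression of score $j$ on the scores of all its predecessors. Denote the right side of \eqref{eq:pls} by $T_j(w)$, and let $T=(T_1,\ldots,T_J)$. Changing the sign of $w_j$ changes the sign of $T_j$ and leaves the other $T_k$ unchanged, so only the lines spanned by the weights matter.

We call $\Sigma$ \emph{coherent} if every $S_{jj}$ has nonnegative entries and, for each $j\sim k$, the entries of $S_{jk}$ are nonzero and have a common sign. The sign may vary from edge to edge. Writing $s_{ab}$ for the correlation of indicators $a$ and $b$, define
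\begin{equation}\label{eq:theta}
\Theta=\max\frac{s_{ab}\,s_{a'b'}}{s_{ab'}\,s_{a'b}},\qquad \tau=\frac{\sqrt\Theta-1}{\sqrt\Theta+1}.
\end{equation}
The maximum is over all $j$, all $a,a'$ in block $j$, and all $b,b'$ in blocks adjacent to $j$, possibly different ones. Under a factor model with one factor per block, $s_{ab}$ is the product of two loadings and a factor correlation, so $\Theta=1$ and $\tau=0$.

It is convenient to set $q=0$ for the centroid scheme and $q=1$ for the factorial scheme, and to put
\[
\kappa=\tau\{2(1+q)+q\tau\}.
\]

\begin{lemma}\label{lem:contract}
Let $\Sigma$ be coherent, and consider Mode A with the centroid or factorial scheme. For all positive $w,w'$,
\[
D\{T(w),T(w')\}\le\kappa D(w,w').
\]
Moreover, $T$ maps positive weights into a compact set $\mathcal K=\prod_j\mathcal K_j$ of positive weights. If $\tau>0$, the inequality holds on $\mathcal K$ with a constant strictly smaller than $\kappa$.
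\end{lemma}

For the centroid scheme $\kappa=2\tau$, twice Birkhoff's coefficient. The factor 2 arises because the neighbors of a block are standardized separately. Our counterexamples will also use the freedom to choose coordinates within each block.

\begin{lemma}\label{lem:coord}
Let all $p_j=2$. Take positive definite matrices $S_{jj}$ of trace 2, and arbitrary $S_{jk}=S_{kj}\tp$ for $j\ne k$. There are orthogonal matrices $Q_j$ such that, for all small $c>0$, the blocks $Q_j\tp S_{jj}Q_j$ and $cQ_j\tp S_{jk}Q_k$ form a positive definite correlation matrix. The change of coordinates $w_j\mapsto Q_j\tp w_j$ preserves every $r_{jk}$ and transforms $T_j$ into $Q_j\tp T_j$.
\end{lemma}

Indeed, rotating the eigenvectors of $S_{jj}$ by $\pi/4$ gives a basis in which its diagonal entries are equal, and the rest follows by substitution. We may therefore replace the unit diagonal by the trace condition when constructing examples.

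\section{Empirical PLS for Path Models}

Given $n$ independent observations, one replaces $\Sigma$ by the sample correlation matrix $\widehat\Sigma$ and iterates from initial weights $w^{(0)}$. The customary choice is the \emph{unit start} $w_j^{(0)}=\one$. \emph{Lohm\"oller's procedure} updates all blocks at once, so that $w^{(i+1)}=T(w^{(i)})$. In one iteration of \emph{Wold's procedure}, the blocks are visited in a fixed order, and each $w_j$ is replaced by $T_j$ evaluated at the most recent weights.

We say that a run \emph{converges} if the line spanned by $w_j^{(i)}$ converges for every $j$. Oscillation in sign is thus not counted as a failure. A run in which some update is zero breaks down and does not converge. Since both procedures use the data only through a correlation matrix, we state results for a generic $\Sigma$, which may be $\widehat\Sigma$.

To exclude convergence we need a closed version of \eqref{eq:pls}. Let all $p_j=2$. A \emph{weak solution} consists of unit vectors $u_j\in\mathbb R^2$, with inner weights allowed by the scheme, such that
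\begin{equation}\label{eq:weak}
\det\{u_j,T_j(u)\}=0\ \text{ for all }j,\qquad
\det(u_j,N_jS_{jk}u_k)=0\ \text{ if $k$ is the only neighbor of $j$}.
\end{equation}

\begin{lemma}\label{lem:closed}
Let all $p_j=2$, and suppose that $\Sigma_0$ has no weak solution. Then there are an open set $\mathcal U\ni\Sigma_0$ and $\delta>0$ with the following property.

\smallskip\noindent
{\rm(F)} For every $\Sigma\in\mathcal U$, equation \eqref{eq:pls} has no solution. Every iteration of either procedure, from any weights, either breaks down or turns at least one of the $J$ lines through an angle of at least $\delta$.
\end{lemma}

\begin{remark}
Under (F), the usual stopping rule is never met once its tolerance is small enough. Damping or a different solver cannot help, because there is no solution to find. In particular, the maximizers of a continuous criterion on the standardized weights cannot be solutions, which strengthens the conclusion of Kr\"amer (2006).
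\end{remark}

\section{Theoretical Properties}

We begin with a guarantee for Mode A under the following assumptions.
\begin{itemize}
\item[(A1)] $\Sigma$ is coherent.
\item[(A2)] $\Theta\le9$ for the centroid scheme, or $\Theta\le(3+\sqrt5)/2$ for the factorial scheme.
\end{itemize}
Assumption (A1) describes indicators that are coded in the same direction within each block. Assumption (A2) is equivalent to $\kappa\le1$. Both can be checked on $\widehat\Sigma$ before any iteration is run. For example, $\Theta\le9$ if the entries of $|S_{jk}|$ differ by at most a factor of 3 for each $j\sim k$, as when they all lie in $[0.2,0.6]$.

\begin{theorem}\label{thm:conv}
Under (A1) and (A2), the Mode A equations have a positive solution $w^*$, unique up to scaling. From every positive start, both procedures converge to $w^*$ geometrically, and
\[
D(w^{(i)},w^*)\le\kappa^iD(w^{(0)},w^*).
\]
If $\kappa=1$, the distance still contracts by a fixed factor less than one after the first iteration.
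\end{theorem}

The theorem holds for every diagram and all block sizes. Its proof does not use positive definiteness, so the number of indicators may exceed $n$. It also gives a sampling theory that does not assume a factor model.

\begin{proposition}\label{prop:sample}
Consider Mode A with the centroid scheme. Suppose that the population matrix $\Sigma$ is coherent, has positive within-block correlations, and satisfies $\Theta<9$. Suppose that $e^{-\varepsilon}\le\widehat s_{ab}/s_{ab}\le e^\varepsilon$ for all pairs in the same or adjacent blocks, where $\Theta e^{4\varepsilon}\le9$. Then Theorem \ref{thm:conv} applies to $\widehat\Sigma$, and its solution $\widehat w$ satisfies
\[
D(\widehat w,w^*)\le\frac{3\varepsilon}{1-2\tau}.
\]
If the dimensions are fixed and the indicators have finite fourth moments, the standardized weights $\widehat w$ are $\sqrt n$-consistent for $w^*$ and asymptotically normal.
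\end{proposition}

The next result shows that the constant 9 belongs to the algorithm and not merely to our proof.

\begin{theorem}\label{thm:sharp}
Let $G$ be a cycle of four blocks, and consider Mode A. Let $\Theta_0>9$ for the centroid scheme, or $\Theta_0>25/9$ for the factorial scheme. For suitable block sizes, there is a nonempty open set of correlation matrices, with all entries positive and $\Theta<\Theta_0$, on which
\begin{itemize}
\item[(i)] equation \eqref{eq:pls} has at least two distinct positive solutions; and
\item[(ii)] Lohm\"oller's procedure does not converge from the unit start.
\end{itemize}
\end{theorem}

For the centroid scheme, 9 is therefore the exact threshold both for uniqueness and for convergence of Lohm\"oller's procedure. By (i), it is also the exact threshold for Wold's procedure to have a limit that does not depend on the positive start. Sequential updating does not ensure convergence either, even when all correlations are positive.

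\begin{proposition}\label{prop:wold}
Let $G$ be a star with three outer blocks, and consider Wold's procedure in Mode A with the centroid scheme, the center being updated last. For suitable block sizes, there is a nonempty open set of correlation matrices, with all entries positive and $\Theta<122$, on which the procedure fails to converge from almost every positive start.
\end{proposition}

We now drop (A1). For $J=2$, the iteration is the power method for $S_{12}S_{21}$. It converges from almost every start if the largest singular value of $S_{12}$ is positive and simple. The following theorem covers all other diagrams.

\begin{theorem}\label{thm:class}
Consider Mode A with the centroid scheme, and let $J\ge3$.
\begin{itemize}
\item[(i)] If $G$ is the chain of three blocks, \eqref{eq:pls} has a solution whenever $S_{jk}\ne0$ on both edges. However, when all $p_j=2$, there is a nonempty open set of correlation matrices on which both procedures fail to converge from almost every start.
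\item[(ii)] If $G$ is any other connected graph and all $p_j=2$, property {\rm(F)} holds for some nonempty open set $\mathcal U$ and some $\delta>0$.
\end{itemize}
\end{theorem}

The construction for (ii) forces the weights of all blocks to be nearly parallel. Each edge then exerts a small torque on their common direction. These torques would cancel, but standardization reweights them so that their sum has the same sign in every direction. The same mechanism applies to the remaining variants.

\begin{theorem}\label{thm:other}
Consider the diagram with three predictor blocks pointing to one outcome block, and let all $p_j=2$. There is a nonempty open set on which {\rm(F)} holds in Mode A for all three schemes simultaneously. There is also a nonempty open set on which {\rm(F)} holds in Mode B with path weighting.
\end{theorem}

Thus, of the six combinations of mode and scheme, a general convergence theorem is possible only for the two treated by Hanafi (2007). All the sets above are open. If the population matrix belongs to one of them, so does $\widehat\Sigma$ with probability tending to one, and a larger sample does not remove the failure.

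\section{Discussions}

This paper has described when the PLS estimate in a path model exists and when the standard procedures find it. Mode A with the centroid scheme tolerates a substantial departure from the factor model, up to a tetrad ratio of 9. This helps to explain why it usually converges in practice. Outside that range the result may depend on the start, and without coherent signs the estimate may be undefined. Reporting $\Theta$ with an analysis would certify the first situation at little cost.

Three questions remain. For the factorial scheme, we locate the threshold only between $(3+\sqrt5)/2\approx2.62$ and $25/9\approx2.78$. For Wold's procedure with the centroid scheme, oscillation from a positive start is impossible when $\Theta\le9$ and possible when $\Theta<122$, but we do not know where it first occurs. Finally, Theorem \ref{thm:conv} does not cover path weighting, because regression coefficients can be negative even when all correlations are positive.

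\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Proof of Lemma \ref{lem:contract}}

We use the following form of Birkhoff's (1957) theorem. If a rectangular matrix $M$ has positive entries and $m_{ab}m_{a'b'}\le\Theta\,m_{ab'}m_{a'b}$ for all indices, then $d(Mx,My)\le\tau d(x,y)$ for all positive $x,y$, with $\tau$ as in \eqref{eq:theta}.

For positive weights, $r_{jk}$ has the sign of $S_{jk}$, so $e_{jk}S_{jk}=|r_{jk}|^q|S_{jk}|$. We may thus assume that $S_{jk}$ is positive for $j\sim k$. Let $M_j$ be the matrix formed by placing the $S_{jk}$, $k\sim j$, side by side. Then
\[
T_j(w)=M_jz_j(w),\qquad z_j(w)=(r_{jk}^q\bar w_k)_{k\sim j}.
\]
Let $\mathcal K_j$ be the set of rays in the convex cone generated by the columns of $M_j$. It is a compact set of positive rays and contains $T_j(w)$.

Take standardized positive weights $x,y$. Put $D=D(x,y)$ and $\xi_k=\log x_k-\log y_k$. The function $\varphi(\eta)=\frac12\log\{(e^\eta)\tp S_{kk}e^\eta\}$ vanishes at $\log x_k$ and $\log y_k$. By coherence, its gradient is everywhere a positive probability vector. The mean value theorem therefore gives a probability vector $\pi$ with $\sum_a\pi_a\xi_{ka}=0$. If $x,y\in\mathcal K$, compactness gives $\min_a\pi_a\ge\pi_0$ for a constant $\pi_0>0$ independent of $x,y,k$. In general we take $\pi_0=0$. Now
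\[
\max_b\xi_{kb}=\sum_a\pi_a(\max_b\xi_{kb}-\xi_{ka})\le(1-\pi_0)\osc\xi_k,
\]
because one term of the sum is zero. The same argument applies to $-\xi_k$, so
\begin{equation}\label{eq:sup}
\max_b|\xi_{kb}|\le(1-\pi_0)D.
\end{equation}
For $q=0$, this gives $d\{z_j(x),z_j(y)\}\le2(1-\pi_0)D$.

For $q=1$, write
\[
\frac{r_{jk}(x)}{r_{jk}(y)}=\frac{x_j\tp S_{jk}x_k}{x_j\tp S_{jk}y_k}\cdot\frac{x_j\tp S_{jk}y_k}{y_j\tp S_{jk}y_k}.
\]
By \eqref{eq:sup}, the logarithm of the first factor is at most $(1-\pi_0)D$ in absolute value. The matrix with columns $S_{jk}y_k$, $k\sim j$, has cross ratios at most $\Theta$, since its columns are nonnegative combinations of those of $M_j$. Apply Birkhoff's theorem to its transpose. The logarithm of the second factor then has oscillation at most $\tau D$ over $k$. Hence $d\{z_j(x),z_j(y)\}\le\{4(1-\pi_0)+\tau\}D$.

In both cases, applying Birkhoff's theorem to $M_j$ yields
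\[
d\{T_j(x),T_j(y)\}\le\tau\{2(1+q)(1-\pi_0)+q\tau\}D,
\]
which proves both assertions. \qed

\subsection*{S2. Proof of Lemma \ref{lem:closed}}

Suppose the conclusion fails. Then there are matrices $\Sigma_\nu\to\Sigma_0$ and pairs $(w^\nu,\tilde w^\nu)$ of consecutive iterates for which all $J$ angles tend to zero. This includes the case where $\Sigma_\nu$ has a solution, with $\tilde w^\nu=w^\nu$. Choose unit representatives and pass to a subsequence so that $w^\nu$ and $\tilde w^\nu$ have a common limit $u$.

Each $\tilde w_j^\nu$ is a nonzero multiple of $T_j$, evaluated at weights taken from $w^\nu$ and $\tilde w^\nu$. If $k$ is the only neighbor of $j$, it is therefore also a multiple of $N_jS_{jk}w_k^\nu$ or of $N_jS_{jk}\tilde w_k^\nu$, with matrices taken from $\Sigma_\nu$. For the factorial and path weighting schemes, the inner weights are continuous in $(\Sigma,w)$. For the centroid scheme, they are constant along a further subsequence and satisfy $e_{jk}r_{jk}\ge0$ in the limit. Taking limits gives \eqref{eq:weak} at $\Sigma_0$, a contradiction. \qed

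\subsection*{S3. Proofs of Theorem \ref{thm:conv} and Proposition \ref{prop:sample}}

By (A2) and Lemma \ref{lem:contract}, $T$ is a strict contraction of the compact set $\mathcal K$. It has a unique fixed point $w^*$ there, and every positive solution belongs to $\mathcal K$. Each block update satisfies
\[
d\{T_j(w),w_j^*\}\le\kappa D(w,w^*).
\]
This proves the bound for Lohm\"oller's procedure. Since $\kappa\le1$, no update within an iteration of Wold's procedure increases the distance to $w^*$. Every block is therefore within $\kappa D(w^{(i)},w^*)$ of $w_j^*$ at the end of that iteration. After the first iteration all weights lie in $\mathcal K$, where the same argument applies with a constant less than one. This proves Theorem \ref{thm:conv}.

In Proposition \ref{prop:sample}, $\widehat\Sigma$ is coherent and its tetrad ratios are at most $\Theta e^{4\varepsilon}\le9$. Let $\widehat T$ be its update map. For positive $w$, passing from $\Sigma$ to $\widehat\Sigma$ changes each standardizing factor by a factor in $[e^{-\varepsilon/2},e^{\varepsilon/2}]$. Each entry of $T_j(w)$ thus changes by a factor in $[e^{-3\varepsilon/2},e^{3\varepsilon/2}]$. Consequently,
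\[
D(\widehat w,w^*)\le D\{\widehat T(\widehat w),T(\widehat w)\}+D\{T(\widehat w),T(w^*)\}\le3\varepsilon+2\tau D(\widehat w,w^*).
\]
In logarithmic coordinates modulo scaling, $T$ is smooth in $(\Sigma,w)$. Its derivative in $w$ has norm at most $2\tau<1$ for the norm that induces $D$. By the implicit function theorem, the unique positive solution is a smooth function of $\Sigma$. The delta method completes the proof. \qed

\subsection*{S4. Proof of Theorem \ref{thm:sharp}}

\noindent{\bf Step 1: The matrix.}
Choose $\alpha>1$ with $\alpha^2<\Theta_0$ and $2(1+q)(\alpha-1)/(\alpha+1)>1$. The second condition reads $\alpha>3$ for $q=0$ and $\alpha>5/3$ for $q=1$, so this is possible. Give each block indicators $a=0,\ldots,m$. Put $\eta=m^{-3/4}$, $\ell_0=1$, and $\ell_a=\eta$ for $a\ge1$. Let $S_{jj}=(I+\one\one\tp)/2$. For $j\sim k$, let
\[
(S_{jk})_{ab}=c\,\gamma_{jk}\,\ell_a\ell_b\,\psi_{jk}(a,b),
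\]
with the following values, where $a,b\ge1$ in the table.
\begin{center}
\begin{tabular}{ccccc}
\hline
Edge & $\gamma$ & $\psi(0,0)$ & $\psi(a,0)=\psi(0,b)$ & $\psi(a,b)$\\
\hline
$\{1,2\},\{3,4\}$ & $\alpha^{-q/(1+q)}$ & $\alpha$ & $1$ & $1$\\
$\{1,4\}$ & $1$ & $1$ & $\alpha$ & $1$\\
$\{2,3\}$ & $1$ & $1$ & $\alpha$ & $\alpha$\\
\hline
\end{tabular}
\end{center}
Set the correlations between nonadjacent blocks equal to $c$. For small $c>0$, this is a positive definite correlation matrix with positive entries. The value of $c$ does not affect the directions of the updates.

Let $\mathcal U$ consist of the positive definite correlation matrices whose entries, divided by these, lie in $(e^{-\varepsilon},e^\varepsilon)$. The factors $\gamma$ and $\ell$ cancel in \eqref{eq:theta}, so $\Theta\le\alpha^2e^{4\varepsilon}<\Theta_0$ on $\mathcal U$ for small $\varepsilon$. Below, $o(1)$ refers to $m\to\infty$ and $\varepsilon\to0$, uniformly over $\mathcal U$ and over the weights considered.

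\smallskip\noindent{\bf Step 2: The update.}
Scale each positive weight vector as
\[
w_j=(t_j,\eta v_{j1},\ldots,\eta v_{jm})\tp,\qquad m^{-1}\sum_av_{ja}=1.
\]
Let $\mathcal B$ be the compact convex set on which all $t_j$ and $v_{ja}$ lie in $[1/(2\alpha),2\alpha]$. For fixed $j$ and any positive $w$, the numbers $T_j(w)_a/\ell_a$ differ by a factor of at most $\alpha e^{2\varepsilon}\le2\alpha$. Hence $T$ maps all positive weights into $\mathcal B$.

Since $m\eta\to\infty$ and $m\eta^2\to0$, we have on $\mathcal B$, up to factors $1+o(1)$,
\begin{align*}
w_j\tp S_{jj}w_j&=m^2\eta^2/2,\\
(S_{jk}w_k)_a&=c\gamma_{jk}\ell_a\psi_{jk}(a,0)t_k,\\
w_j\tp S_{jk}w_k&=c\gamma_{jk}\psi_{jk}(0,0)t_jt_k.
\end{align*}
On every edge, $\gamma_{jk}^{1+q}\psi_{jk}(0,0)^q=1$. Thus, up to a factor independent of $a$,
\[
T_j(w)_a=\{1+o(1)\}\,\ell_a\sum_{k\sim j}\psi_{jk}(a,0)\,t_k^{1+q}.
\]
Let $h(x)=(\alpha x+1)/(x+\alpha)$, which is increasing and satisfies $h(1/x)=1/h(x)$. The updated value of $t_j$ is $h\{(t_k/t_l)^{1+q}\}\{1+o(1)\}$. Here $k$ is the neighbor of $j$ along $\{1,2\}$ or $\{3,4\}$, and $l$ is its other neighbor. Put $R=t_1/t_3$, $R'=t_2/t_4$ and $H(x)=h(x^{1+q})^2$. Then $T$ acts by
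\begin{equation}\label{eq:ratio}
R\mapsto H(R')\{1+o(1)\},\qquad R'\mapsto H(R)\{1+o(1)\}.
\end{equation}
We have $H(1)=1$, and its derivative at 1 is $2(1+q)(\alpha-1)/(\alpha+1)>1$.

\smallskip\noindent{\bf Step 3: The unit start.}
At the unit start the indicators $b\ge1$ dominate every sum, because $m\eta\to\infty$. Up to a factor independent of $a$,
\[
T_j(w^{(0)})_a=\{1+o(1)\}\,\ell_a\sum_{k\sim j}\gamma_{jk}^{1+q}\psi_{jk}(1,1)^q\psi_{jk}(a,1).
\]
After one iteration, $t_2$ and $t_3$ therefore equal $1+o(1)$. Both $t_1$ and $t_4$ equal $R_1+o(1)$, where $R_1=(\alpha^{-q}+\alpha)/(\alpha^{-q}+1)>1$.

\smallskip\noindent{\bf Step 4: Conclusion.}
Fix $R_0\in(1,R_1)$ with $H(R_0)>R_0$, and then take $m$ large and $\varepsilon$ small. By \eqref{eq:ratio} and monotonicity, if one of the two ratios is at least $R_0$, the update of the other is at least $R_0$. The same holds with ``at most $1/R_0$'' in both places.

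By Step 3, $R\ge R_0$ and $R'\le1/R_0$ after the first iteration of Lohm\"oller's procedure. Hence $R\ge R_0$ at all odd iterations and $R\le1/R_0$ at all later even ones. The iterates remain in $\mathcal B$, so (ii) follows.

The subsets of $\mathcal B$ defined by $R,R'\ge R_0$ and by $R,R'\le1/R_0$ are nonempty, disjoint, compact and convex in $(t,v)$. Each is mapped continuously into itself. Brouwer's theorem gives (i). \qed

\subsection*{S5. Proof of Proposition \ref{prop:wold}}

Let the center, block 0, have three indicators, and let each outer block $k=1,2,3$ have $m+1$. Read $k$ modulo 3. Take $S_{jj}=(I+\one\one\tp)/2$ and $\eta=m^{-3/4}$. Let $v_k$ be the columns of the $3\times3$ matrix $V=I+\one\one\tp/10$. The first row of $S_{k0}$ is $cv_k\tp$, and its other $m$ rows are $c\eta v_{k+1}\tp$. Set all correlations between outer blocks equal to $c$. For small $c>0$ the matrix is positive definite, and $\Theta=121$.

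Represent the center's weight by a point $u$ of the probability simplex, and put $L=Vu$. Outer block $k$ is updated to $c(L_k,\eta L_{k+1}\one\tp)\tp$. The new center weight $\Phi(u)$ is then proportional to
\[
\sum_k\frac{v_kL_k+m\eta^2v_{k+1}L_{k+1}}
{\big[\{L_{k+1}+L_k/(m\eta)\}^2+(L_k^2+m\eta^2L_{k+1}^2)/(m\eta)^2\big]^{1/2}}.
\]
As $m\to\infty$, this converges in $C^1$ on the closed simplex to $\sum_kv_kL_k/L_{k+1}$. Since $V^2=I+0.23\,\one\one\tp$, the limiting map is, up to scaling,
\[
L_k\mapsto L_k/L_{k+1}+C,\qquad C=0.23\sum_lL_l/L_{l+1}>0.
\]
At a fixed point, $z_k=1/L_k$ satisfies $z_{k+1}+Cz_k=\lambda$ for all $k$ and some $\lambda$. This linear system has determinant $1+C^3\ne0$, so its only solution is constant. The fixed point $L\propto\one$ is thus unique. The derivative there is $(I-P)/1.69$, acting modulo $\one$, where $P$ is the cyclic shift. Both eigenvalues have modulus $\sqrt3/1.69>1$.

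For large $m$ and all nearby correlation matrices, $\Phi$ is $C^1$-close to this limit. It therefore also has a unique fixed point, with both eigenvalues outside the unit circle. An orbit can converge only by reaching that point in finitely many steps. Now $\Phi$ is real analytic on the open simplex, and its Jacobian determinant is not identically zero. Preimages of null sets are therefore null, and so is the set of starts that reach the fixed point. \qed

\subsection*{S6. Proof of Theorem \ref{thm:class}(i)}

Label the middle block 0 and the end blocks 1 and 2. Put
\[
A_k=S_{0k}S_{k0},\qquad B_k=S_{0k}S_{kk}S_{k0},\qquad n_k(u)=(u\tp B_ku)^{1/2}.
\]
If $w_k=\pm S_{k0}u\ne0$, then $S_{0k}\bar w_k=\pm A_ku/n_k(u)$.

\smallskip\noindent{\bf Existence.}
Let $Z$ be the set of pairs $(t,[u])$ such that $t\in[0,1]$ and $[u]$ is a line in the top eigenspace of $tA_1+(1-t)A_2$. This set is compact and has nonempty connected fibers over $[0,1]$, so it is connected. For unit $u$, the continuous function $tn_1(u)-(1-t)n_2(u)$ is negative on $Z$ at $t=0$ and positive at $t=1$. It thus vanishes at a point with $0<t<1$.

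At that point $n_1(u)$ and $n_2(u)$ are both zero or both positive. They are positive because the top eigenvalue is. It follows that $A_1u/n_1(u)+A_2u/n_2(u)$ is a positive multiple of $\{tA_1+(1-t)A_2\}u$, and hence of $u$. Therefore $w_0=u$, $w_k=S_{k0}u$ is a solution.

\smallskip\noindent{\bf Non-convergence.}
Define maps on the lines of $\mathbb R^2$ by
\[
\Phi_\pm[u]=[\,n_2(u)A_1u\pm n_1(u)A_2u\,],
\]
wherever the vector is nonzero. Take
\[
A_k=\begin{pmatrix}1&(-1)^k/2\\(-1)^k/2&1/2\end{pmatrix},\qquad
u\tp B_ku=\{u_2+(-1)^ku_1/4\}^2+\zeta\|u\|^2.
\]
For $\zeta>0$, these matrices are realized, up to common factors, by $S_{00}=I$, $S_{12}=0$, $S_{k0}=cA_k^{1/2}$ and $S_{kk}=\nu A_k^{-1/2}B_kA_k^{-1/2}$. The reflection $u_2\mapsto-u_2$ exchanges the two end blocks, so one value of $\nu$ gives both $S_{kk}$ trace 2. Lemma \ref{lem:coord} then applies.

At $\zeta=0$, in the coordinate $z=u_2/u_1$,
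\[
\Phi_+(z)=\frac{-3z}{2-4z^2}\quad(|z|\le1/4),\qquad
\Phi_+(z)=\frac{4z-1/z}{7}\quad(|z|\ge1/4).
\]
The only fixed points are $0$ and $\infty$, with multipliers $-3/2$ and $7/4$. The map depends continuously on $(A_k,B_k)$, uniformly on the projective line and in $C^1$ near these two points. Fix a small $\zeta>0$. For all $\Sigma$ in a neighborhood of the resulting matrix, $\Phi_+$ has exactly two fixed points, and both are repelling. Also, the $A_k$ and $B_k$ are positive definite, and $B_1$ and $B_2$ are not proportional.

Let $u^{(i)}$ be the middle weight. For $i\ge1$, we have $[u^{(i+1)}]=\Phi_\pm[u']$, where $u'=u^{(i)}$ in Wold's procedure and $u'=u^{(i-1)}$ in Lohm\"oller's. The sign is $+$ when the two numbers $(u^{(i)})\tp A_ku'$ have the same sign. In a convergent run this is eventually the case. The limit is then a repelling fixed point of $\Phi_+$, and the run must reach it in finitely many steps.

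The maps $\Phi_\pm$ have finite fibers. Indeed, if $\Phi_\pm[u]$ is orthogonal to $\ell\ne0$, then
\[
(\ell\tp A_1u)^2\,u\tp B_2u=(\ell\tp A_2u)^2\,u\tp B_1u.
\]
This is a nontrivial quartic equation, because the two sides have different irreducible quadratic factors. Convergence therefore requires $[u^{(0)}]$ or $[u^{(1)}]$ to lie in a fixed countable set.

For $u^{(0)}$ this is a null event, and so it is for $u^{(1)}$ if $[u^{(1)}]=\Phi_+[u^{(0)}]$. Otherwise, $u^{(1)}$ is a signed sum of two terms. One is $S_{0k}\bar w_k^{(0)}$ for an end block $k$, and the other does not depend on $w_k^{(0)}$. The first term runs over an ellipse, which meets any affine line in at most two points. By Fubini's theorem the event is again null. \qed

\subsection*{S7. Proof of Theorem \ref{thm:class}(ii)}

\noindent{\bf Step 1: A torque of constant sign.}
Write $u(\theta)=(\cos\theta,\sin\theta)\tp$. Any linear combination of $\cos2\theta$ and $\sin2\theta$ equals $u\tp Cu$ for a symmetric traceless matrix $C$. It also equals $\det(u,Eu)$ for a symmetric traceless matrix $E$. Let
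\[
f_l(\theta)=\sin(2\theta-2\pi l/3),\qquad l=1,2,3.
\]
Then $\sum_lf_l=0$ and $\sum_lf_l^2=3/2$, and no two of these functions have a common zero.

Either $G$ is a triangle, or it contains a tree with three edges. Assign $f_1,f_2,f_3$ to these three edges and the zero function to all others. Denote the function on edge $\{j,k\}$ by $f_{jk}$, and let $\sigma_j=\sum_{k\sim j}f_{jk}$. In the triangle, the $\sigma_j$ are $-f_1,-f_2,-f_3$ in some order. In the tree, two leaves have $\sigma_j$ equal to two different $f_l$. In both cases, $\sum_j\sigma_j^2>0$ for every $\theta$.

Define $S_{jj}$ by $u(\theta)\tp S_{jj}u(\theta)=1-\rho\sigma_j(\theta)$. It has trace 2 and is positive definite for small $\rho>0$. Put $a_j(\theta)=\{1-\rho\sigma_j(\theta)\}^{-1/2}$. Since the $f_{jk}$ sum to zero, we obtain, for $q=0,1$ and uniformly in $\theta$,
\begin{equation}\label{eq:torque}
F_q(\theta):=\sum_{\{j,k\}\in G}(a_ja_k)^{1+q}f_{jk}
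=\frac{(1+q)\rho}{2}\sum_j\sigma_j^2+O(\rho^2).
\end{equation}
Fix $\rho$ so small that $F_0$ and $F_1$ are everywhere positive.

\smallskip\noindent{\bf Step 2: The matrix.}
Choose a spanning tree of $G$. Let $\beta_{jk}=1$ on its edges and $\beta_{jk}=\sqrt\varepsilon$ on the other edges of $G$. Let $E_{jk}=E_{kj}$ be symmetric and traceless, with $\det(u,E_{jk}u)=f_{jk}$. Set
\[
S_{jk}=c(\beta_{jk}I+\varepsilon E_{jk})\ \text{ for }j\sim k,\qquad S_{jk}=0\ \text{ for nonadjacent }j\ne k.
\]
Fix $c>0$ so that this matrix $\Sigma_\varepsilon$ is positive definite for all $\varepsilon\le1$. By Lemmas \ref{lem:coord} and \ref{lem:closed}, it suffices to show that $\Sigma_\varepsilon$ has no weak solution for small $\varepsilon>0$.

\smallskip\noindent{\bf Step 3: Alignment.}
Suppose that there are weak solutions $u_j=u(\theta_j)$ along a sequence $\varepsilon\to0$. With $a_k=a_k(\theta_k)$, they satisfy
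\begin{equation}\label{eq:balance}
\sum_{k\sim j}e_{jk}a_k\det(u_j,S_{jk}u_k)=0,\qquad j=1,\ldots,J.
\end{equation}
Pass to a subsequence on which the $u_j$ converge and the $e_{jk}\in\{\pm1\}$ are constant. In the limit, only the terms $ce_{jk}a_k\det(u_j,u_k)$ on tree edges remain. At a leaf of the tree, the equation says that its vector is parallel to that of its neighbor. This edge then drops out of the neighbor's equation. Removing leaves one at a time shows that all the limits are parallel.

After changing signs, we may assume that every $u_j$ tends to the same vector $u(\theta)$. Since $\beta_{jk}\ge\sqrt\varepsilon$, we have $u_j\tp S_{jk}u_k>0$ on all edges for small $\varepsilon$. Hence all $e_{jk}=1$.

\smallskip\noindent{\bf Step 4: Contradiction.}
Multiply the $j$-th equation in \eqref{eq:balance} by $a_j$ and sum over $j$. The terms involving $\beta_{jk}$ cancel exactly, because $\det(u_j,u_k)=-\det(u_k,u_j)$. Dividing by $c\varepsilon$ leaves
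\begin{equation}\label{eq:sum}
\sum_{\{j,k\}\in G}e_{jk}a_ja_k\{\det(u_j,E_{jk}u_k)+\det(u_k,E_{jk}u_j)\}=0.
\end{equation}
The left side tends to $2F_0(\theta)>0$, which is impossible. \qed

\subsection*{S8. Proof of Theorem \ref{thm:other}}

Label the outcome block 0 and the predictor blocks $k=1,2,3$. Assign $f_k$ to edge $\{0,k\}$, and write $E_k=E_{0k}$.

\smallskip\noindent{\bf Mode A.}
Use the matrix $\Sigma_\varepsilon$ of S7. Its predictor blocks are uncorrelated, so path weighting coincides with the factorial scheme at $\Sigma_\varepsilon$. Suppose that weak solutions for this scheme exist along a sequence $\varepsilon\to0$. The second condition in \eqref{eq:weak} allows us to take
\begin{equation}\label{eq:leaf}
u_k=\frac{(I+\varepsilon E_k)u_0}{\|(I+\varepsilon E_k)u_0\|}.
\end{equation}
Along a subsequence, all $u_j$ tend to the same $u(\theta)$. The inner weights are symmetric, so \eqref{eq:sum} holds as before. Now $e_{0k}=r_{0k}\to ca_0a_k$, and the left side of \eqref{eq:sum} tends to $2cF_1(\theta)>0$ by \eqref{eq:torque}. This is a contradiction. For small $\varepsilon$, there is thus no weak solution under any of the three schemes. Apply Lemma \ref{lem:closed} to each scheme and intersect the neighborhoods.

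\smallskip\noindent{\bf Mode B with path weighting.}
Take $S_{jj}=I$ and $S_{0k}=c(I+\varepsilon E_k)$. For $\{k,l,m\}=\{1,2,3\}$, take $S_{kl}=\rho C_m$, where $C_m$ is symmetric and traceless with $u\tp C_mu=f_m$. For small $c,\rho>0$, this is a positive definite correlation matrix for all $\varepsilon\le1$.

Suppose again that weak solutions exist along a sequence $\varepsilon\to0$. Then \eqref{eq:leaf} holds, and we may assume that $u_0\to u(\theta)$. The correlation matrix of the three predictor scores tends to $I+\rho\Gamma(\theta)$, where $\Gamma$ has zero diagonal and $\Gamma_{kl}=f_m$. Their correlations with the outcome score tend to $c\one$. Since $(\Gamma\one)_k=-f_k$, the regression coefficients $e_{0k}$ tend to
\[
b_k=c\{(I+\rho\Gamma)^{-1}\one\}_k=c\{1+\rho f_k+O(\rho^2)\},
\]
uniformly in $\theta$.

The matrix $E_k^2$ is a multiple of $I$, so $\det\{u_0,(I+\varepsilon E_k)^2u_0\}=2\varepsilon\det(u_0,E_ku_0)$. Divide the equation $\det(u_0,T_0)=0$ by $2c\varepsilon$ and let $\varepsilon\to0$. This gives
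\[
0=\sum_kb_kf_k(\theta)=c\{3\rho/2+O(\rho^2)\},
\]
which is false if $\rho$ was fixed small enough. Lemma \ref{lem:closed} completes the proof. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.
\item Dijkstra, T. K. (1981). \emph{Latent Variables in Linear Stochastic Models}. Ph.D. thesis, University of Groningen.
\item Dijkstra, T. K. and Henseler, J. (2015). Consistent and asymptotically normal PLS estimators for linear structural equations. \emph{Computational Statistics \& Data Analysis} 81, 10--23.
\item Gautier, A., Tudisco, F. and Hein, M. (2019). The Perron--Frobenius theorem for multihomogeneous mappings. \emph{SIAM Journal on Matrix Analysis and Applications} 40, 1179--1205.
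\item Hanafi, M. (2007). PLS path modelling: computation of latent variables with the estimation mode B. \emph{Computational Statistics} 22, 275--292.
\item Hanafi, M., Dolce, P. and El Hadri, Z. (2021). Generalized properties for Hanafi--Wold's procedure in partial least squares path modeling. \emph{Computational Statistics} 36, 603--614.
\item Hanafi, M., El Hadri, Z., Sahli, A. and Dolce, P. (2022). Overcoming convergence problems in PLS path modelling. \emph{Computational Statistics} 37, 2437--2470.
\item Henseler, J. (2010). On the convergence of the partial least squares path modeling algorithm. \emph{Computational Statistics} 25, 107--120.
\item Hwang, H., Takane, Y. and Tenenhaus, A. (2015). An alternative estimation procedure for partial least squares path modeling. \emph{Behaviormetrika} 42, 63--78.
\item Kr\"amer, N. (2006). \emph{Analysis of High-Dimensional Data with Partial Least Squares and Boosting}. Ph.D. thesis, Technische Universit\"at Berlin.
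\item Lemmens, B. and Nussbaum, R. (2012). \emph{Nonlinear Perron--Frobenius Theory}. Cambridge University Press.
\item Lohm\"oller, J.-B. (1989). \emph{Latent Variable Path Modeling with Partial Least Squares}. Physica, Heidelberg.
\item Lyttkens, E., Areskoug, B. and Wold, H. (1975). The convergence of NIPALS estimation procedures for six path models with one or two latent variables. Research report, University of G\"oteborg.
\item Tenenhaus, A. and Tenenhaus, M. (2011). Regularized generalized canonical correlation analysis. \emph{Psychometrika} 76, 257--284.
\item Tenenhaus, M., Esposito Vinzi, V., Chatelin, Y.-M. and Lauro, C. (2005). PLS path modeling. \emph{Computational Statistics \& Data Analysis} 48, 159--205.
\item Wold, H. (1982). Soft modeling: the basic design and some extensions. In \emph{Systems under Indirect Observation}, Part II (K. G. J\"oreskog and H. Wold, eds.), 1--54. North-Holland, Amsterdam.
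\item Wold, H. (1985). Partial least squares. In \emph{Encyclopedia of Statistical Sciences}, Vol.\ 6, 581--591. Wiley, New York.
\end{list}

\end{document}
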